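\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Trace}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}

\title[Harmonicity of twistor almost complex structures]
{Harmonicity of the twistor almost complex structures:
a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Davidov and Mushkarov have stated a classification of the oriented
Riemannian four-manifolds for which the Atiyah-Hitchin-Singer or the
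Eells-Salamon almost complex structure is a harmonic map. We give a
short proof for the Eells-Salamon structure, making no use of the
curvature of the twistor space. For the Atiyah-Hitchin-Singer
structure the statement is false as it stands: there are
counterexamples on $S^1\times S^3$. We prove it when the scalar
curvature is constant, or when harmonicity holds for two of the
twistor metrics, and we determine all the exceptions.

\smallskip
\noindent 2020 {\it Mathematics Subject Classification}.
Primary 53C43, Secondary 58E20, 53C28

\smallskip
\noindent {\it Key words: twistor spaces, harmonic maps,
stress-energy tensor, warped products}
\end{abstract}

\maketitle

\section{Introduction}

Twistor spaces turn questions about Riemannian four-manifolds into
questions of almost Hermitian geometry, and their almost complex
structures are natural test cases for variational problems. A
compatible almost complex structure $J$ on a Riemannian manifold
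$(N,h)$ is a section of the twistor bundle of $N$, whose total space
carries natural metrics. E.~Calabi and H.~Gluck \cite{CG} compared
such structures by the volume of $J(N)$, and C.~M.~Wood \cite{W1,W2}
by their energy. One calls $J$ a {\it harmonic section} if it is
critical for the energy under variations through sections. It is a
{\it harmonic map} if it is critical under all variations.

Let $(M,g)$ be a connected oriented Riemannian four-manifold. Its
negative twistor space $\cZ$ has a family of metrics $h_t$, $t>0$,
all compatible with the almost complex structures $\cJ_1$ of
Atiyah-Hitchin-Singer \cite{AHS} and $\cJ_2$ of Eells-Salamon
\cite{ES}. J.~Davidov and O.~Mushkarov found when these are harmonic
sections.

\begin{theorem}[\cite{DM02}]\label{T1}
On $(\cZ,h_t)$, the structure $\cJ_1$ is a harmonic section exactly
when $M$ is self-dual, and $\cJ_2$ is a harmonic section exactly when
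$M$ is self-dual and its scalar curvature is constant.
\end{theorem}

The main theorem of their later paper \cite[Theorem 2]{DM18},
reproduced in the survey \cite{D16}, asserts for each $t$ and each
$k=1,2$ that $\cJ_k$ is a harmonic map of $(\cZ,h_t)$ if and only if
condition (i) below holds. Our aim is to give a short proof of this
assertion as far as it is true, and to correct the rest.

\begin{theorem}\label{T2}
For every $t>0$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $M$ is self-dual and Einstein, or $M$ is locally the
product of an interval and a three-manifold of constant curvature.
\item[(ii)] $\cJ_2$ is a harmonic map of $(\cZ,h_t)$.
\item[(iii)] $\cJ_1$ is a harmonic map of $(\cZ,h_t)$ and the scalar
curvature of $M$ is constant.
\item[(iv)] $\cJ_1$ is a harmonic map of $(\cZ,h_t)$ and of
$(\cZ,h_{t'})$ for some $t'\ne t$.
\end{itemize}
\end{theorem}

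Thus the assertion of \cite{DM18} holds in full for $\cJ_2$, and it
holds for $\cJ_1$ if harmonicity is required for all $t$. {\it For
$\cJ_1$ and a single value of $t$ it is false}, even for compact $M$.
To state what is true, let $g_c$ denote a three-dimensional metric of
constant curvature $c$. To a warped product $g=dx^2+f(x)^2g_c$ attach
the functions $\kappa$ and $\beta$ given by
\begin{equation}\label{kb}
\kappa-\beta=-\frac{f''}{f},\qquad
\kappa+\beta=\frac{c-f'^2}{f^2}.
\end{equation}
Its scalar curvature is $12\kappa$.

\begin{theorem}\label{T3}
Let $t>0$.
\begin{itemize}
\item[(i)] $\cJ_1$ is a harmonic map of $(\cZ,h_t)$ if and only if
$M$ is self-dual and Einstein, or is locally a warped product
$dx^2+f(x)^2g_c$ with
\begin{equation}\label{ode}
3\beta\beta'=\Big(\beta-4\kappa+\frac4t\Big)\kappa'.
\end{equation}
\item[(ii)] There are metrics on $S^1\times S^3$ of non-constant
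scalar curvature for which $\cJ_1$ is a harmonic map of $(\cZ,h_t)$.
\end{itemize}
\end{theorem}

The argument of \cite{DM18} starts from Theorem~\ref{T1}, contracts
the full curvature tensor of $(\cZ,h_t)$ with the derivative of
$\cJ_k$ in two long computations, and ends with a lemma of
\cite{DGM}. We replace the curvature contraction by the conservation
law of P.~Baird and J.~Eells \cite{BE}: a harmonic section is a
harmonic map exactly when its stress-energy tensor has zero
divergence. That tensor involves only the first derivative of
$\cJ_k$, and it is found by one multiplication of quaternions. The
outcome is a single equation on $M$ (Lemma~\ref{main}), from which
Theorem~\ref{T2} follows in a few lines. We also prove
Theorem~\ref{T1} directly, so that only textbook Riemannian geometry
is assumed.

Some ingredients are known in other forms. The first derivative of
$\cJ_k$ was computed in \cite{M}, and its Laplacian is treated by
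moving frames in \cite{CDM}. The appearance of a triple Ricci
eigenvalue was discovered in \cite{DM18}. Lemma~\ref{warp} and the
examples on $S^1\times S^3$ are in the spirit of A.~Derdzi\'nski's
work on metrics with harmonic curvature \cite{Der}.

\section{Preliminaries}

\subsection{Curvature in dimension four}

We regard $2$-vectors as skew-symmetric endomorphisms by setting
$(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$, and we write composition as a
product. Put $\langle a,b\rangle=-\frac14\Tr(ab)$, so that
$2\langle a,X\wedge Y\rangle=g(aX,Y)$. The Hodge operator splits
$\Lambda^2TM$ as $\Lambda_+\oplus\Lambda_-$. Each summand is a copy
of the imaginary quaternions: within it,
$$
ab=-\langle a,b\rangle\,Id+a\times b,
$$
where $\times$ is the cross product for a suitable orientation. If
$a\in\Lambda_-$ and $b\in\Lambda_+$, then $ab=ba$ is symmetric and
traceless.

By a {\it triple} we mean an orthonormal basis $(\sigma,u,v)$ of a
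fibre of $\Lambda_-$ with $\sigma u=v$. For a unit vector $e$, the
map $a\mapsto ae$ is an isometry of that fibre onto $e^\perp$.

Let $R(X,Y)=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$, and define the
self-adjoint operator $\cR$ by $\cR(X\wedge Y)=R(X,Y)$. It is the
identity on the unit sphere. Let $s$ be the scalar curvature,
$\kappa=s/12$, and let $\rho_0$ be the traceless Ricci operator. For
$a\in\Lambda_-$ the decomposition of the curvature
\cite[Chapter 1]{Besse} reads $\cR(a)=\cC(a)+\cB(a)$, where
$$
\cC(a)=\kappa a+{\mathcal W}_-(a)\in\Lambda_-,\qquad
\cB(a)=\tfrac12(\rho_0a+a\rho_0)\in\Lambda_+ .
$$
The manifold is self-dual when ${\mathcal W}_-=0$, that is, when
$\cC$ is scalar at every point.

For a field of endomorphisms $L$ put
$\dv L=\sum_i(\nabla_{E_i}L)E_i$, where $E_1,\dots,E_4$ is an
orthonormal basis.

\smallskip
\noindent{\bf Convention}. When we differentiate at $p\in M$, the
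basis $E_i$ and all elements of $\Lambda_-$ given at $p$ are extended
by parallel transport along the geodesics issuing from $p$. Their
covariant derivatives then vanish at $p$, and triples remain triples.
\smallskip

By the second Bianchi identity, the $2$-form $\cR(a)$ is closed at
$p$, so its Hodge dual $\cB(a)-\cC(a)$ is co-closed at $p$. On a
self-dual manifold this says that
\begin{equation}\label{bianchi}
\dv\cB(a)=a\grad\kappa,\qquad a\in\Lambda_- .
\end{equation}

\begin{lemma}\label{triple}
At a point of $M$, the norm $|\cB(\sigma)|$ is the same for all unit
$\sigma\in\Lambda_-$ if and only if
\begin{equation}\label{ricci}
\rho_0=\beta\,(Id-4\,e\otimes e)
\end{equation}
for a number $\beta$ and a unit vector $e$. In that case
$\cB(a)=\beta\,rar$, where $r=Id-2\,e\otimes e$ is the reflection in
$e^\perp$.
\end{lemma}

\begin{proof}
If \eqref{ricci} holds, then $\cB(a)=\beta\,rar$ because $g(ae,e)=0$,
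and so $|\cB(\sigma)|=|\beta|$.

Conversely, take an oriented orthonormal eigenbasis of $\rho_0$, with
eigenvalues $\lambda_i$ of sum zero. Then
$$
\cB(E_1\wedge E_2-E_3\wedge E_4)
=\tfrac12(\lambda_1+\lambda_2)(E_1\wedge E_2+E_3\wedge E_4),
$$
and the indices $2,3,4$ may be permuted cyclically. Hence the three
numbers $\lambda_1+\lambda_j$, $j=2,3,4$, have the same absolute
value. If they are equal, then $\lambda_2=\lambda_3=\lambda_4$.
Otherwise we may assume that
$\lambda_1+\lambda_2=\lambda_1+\lambda_3=-(\lambda_1+\lambda_4)
=\lambda_2+\lambda_3$, and then $\lambda_1=\lambda_2=\lambda_3$.
\end{proof}

If \eqref{ricci} holds everywhere, then
$\beta^2=\frac1{12}\Tr\rho_0^2$ is smooth, and we put
$$
U=\{p\in M:\ \beta(p)\ne0\}.
$$
On $U$ the eigenvalue $-3\beta$ is simple, so $\beta$, $r$ and,
locally, $e$ are smooth.

For a warped product $dx^2+f^2g_c$ and $e=\partial_x$, the operator
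$\cR$ equals $-f''/f$ on $e\wedge e^\perp$ and $(c-f'^2)/f^2$ on
$\Lambda^2e^\perp$. In other words $\cR(a)=\kappa a+\beta\,rar$, with
$\kappa$ and $\beta$ as in \eqref{kb}. Conjugation by $r$
interchanges $\Lambda_+$ and $\Lambda_-$. So this metric is
conformally flat and satisfies \eqref{ricci}, and our two uses of
$\kappa$ and $\beta$ agree.

\subsection{The twistor space}

The negative twistor space $\pi:\cZ\to M$ is the unit sphere bundle
of $\Lambda_-$. The connection $\nabla$ splits $T_\sigma\cZ$ into the
horizontal space $\cH$, identified with $T_{\pi(\sigma)}M$, and the
vertical space $\cV=\sigma^\perp\subset\Lambda_-$. From now on $X,Y$
are horizontal and $V,W$ are vertical. The metric $h_t$ is the
orthogonal sum of $g$ and $t\langle\,,\rangle$, and
$$
\cJ_kX=\sigma X,\qquad \cJ_kV=\eps\,\sigma V,\qquad
\eps=(-1)^{k+1}.
$$

Let $\widehat D$ be the metric connection on $\cH\oplus\cV$ which is
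the pull-back of $\nabla$ on $\cH=\pi^*TM$, and is the pull-back
followed by orthogonal projection on $\cV\subset\pi^*\Lambda_-$. The
projection $T\cZ\to\cV$ is the covariant differential of the
tautological section $\sigma$. Hence the torsion of $\widehat D$ is
the vertical vector $-[R(X,Y),\sigma]$ on a pair $X,Y$, and it
vanishes when one argument is vertical. The $h_t$-product of that
vector with $V$ is $-2g(A_VX,Y)$, where
$$
A_V=\frac t2\,\cR(\sigma V).
$$
Therefore the Levi-Civita connection of $h_t$ is $D=\widehat D+S$,
where $S_XY$ is vertical and
\begin{equation}\label{S}
h_t(S_XY,V)=g(A_VX,Y),\quad S_XV=S_VX=-A_VX,\quad S_VW=0.
\end{equation}
Indeed, $S$ is skew-symmetric in its second argument and cancels the
torsion. These are O'Neill's formulas \cite[Chapter 9]{Besse}.

Write $J=\cJ_k$. We have $\widehat D_XJ=0$, while $\widehat D_VJ$
equals $V$ on $\cH$ and $0$ on $\cV$. Since
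$D_FJ=\widehat D_FJ+[S_F,J]$ for every $F\in T\cZ$, we obtain
\begin{equation}\label{DV}
D_VJ=V-[A_V,\sigma]\ \text{ on }\cH,\qquad D_VJ=0\ \text{ on }\cV .
\end{equation}
Likewise, the skew-symmetric operator $D_XJ$ interchanges $\cH$ and
$\cV$, and
\begin{equation}\label{DX}
(D_XJ)V=Q_VX,\qquad Q_V=\sigma A_V-A_{JV}.
\end{equation}
Note that $Q_{JV}=-\sigma Q_V$. If $M$ is self-dual, these formulas
become
\begin{equation}\label{sd}
\begin{gathered}
D_VJ|_{\cH}=(1-t\kappa)V,\\
Q_V=\frac t2\big(mV+\sigma\cB(\sigma V)+\eps\cB(V)\big),
\qquad m=(\eps-1)\kappa .
\end{gathered}
\end{equation}

\section{The stress-energy tensor of an almost Hermitian structure}

Let $J$ be a compatible almost complex structure on a Riemannian
manifold $(N,h)$ with Levi-Civita connection $D$. Give the twistor
space of $N$ a natural metric $H$. This means that $H$ is the lift of
$h$ on horizontal spaces and is $-\mu\Tr(ab)$ on vertical ones, for a
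constant $\mu>0$, the two spaces being orthogonal. Put
$$
\Delta J=\Tr_hD^2J,\qquad T(F,G)=-\Tr(D_FJ\circ D_GJ).
$$
The first statement below is due to Wood \cite{W1,W2}. The second is
an application of the identity of Baird and Eells \cite{BE}.

\begin{prop}\label{crit}
$J$ is a harmonic section if and only if $[J,\Delta J]=0$. It is a
harmonic map if and only if, in addition,
\begin{equation}\label{cons}
\dv T=\tfrac12\,d(\Tr_hT).
\end{equation}
\end{prop}

\begin{proof}
The vertical part of $J_*F$ is $D_FJ$, so $J^*H=h+\mu T$. Let $\tau$
be the tension field of $J$. Take a variation through sections with
compactly supported variation field $\Xi$, an arbitrary
skew-symmetric field anti-commuting with $J$. The first variation of
the energy is
$$
-\int H(\tau,\Xi)=\mu\int\Tr(\Delta J\circ\Xi).
$$
Thus the vertical part of $\tau$ is the component of $\Delta J$
anti-commuting with $J$, which proves the first statement.

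Since the second fundamental form of a map is symmetric,
$$
(\dv J^*H)(F)=H(\tau,J_*F)+\tfrac12F(\Tr_hJ^*H).
$$
So \eqref{cons} means that $\tau$ is orthogonal to the image of
$J_*$. This image and the vertical space span the tangent space of
the twistor space, and the second statement follows.
\end{proof}

In particular, neither kind of harmonicity depends on $\mu$.

\section{The structures $\cJ_1$ and $\cJ_2$ as harmonic sections}

\begin{proof}[Proof of Theorem~\ref{T1}]
Complete $\sigma\in\cZ$ to a triple $(\sigma,u,v)$. By \eqref{S} we
have $D_{E_i}E_i=0$ at $\sigma$, so
\begin{equation}\label{lap}
\Delta J=\sum_i\widehat D_{E_i}(D_{E_i}J)
+\sum_i[S_{E_i},D_{E_i}J]+\frac1t\big(D^2_{uu}J+D^2_{vv}J\big).
\end{equation}
The first sum interchanges $\cH$ and $\cV$, and the other terms
preserve them. The first sum sends $V$ to $\dv Q_V$. As
$Q_{JV}=-\sigma Q_V$, it commutes with $J$ only when it vanishes. A
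skew-symmetric operator on the plane $\cV$ always commutes with $J$.
One on $\cH$ does so exactly when it is orthogonal to
$\sigma^\perp\subset\Lambda_-$. Hence $J$ is a harmonic section if
and only if, for all triples,
$$
\dv Q_u=0\qquad\text{and}\qquad\langle\Delta J|_{\cH},u\rangle=0,
$$
where $\Delta J|_{\cH}$ is the block of $\Delta J$ from $\cH$ to
$\cH$.

Let $(c_{ij})$ be the matrix of $\cC$ in the basis $(\sigma,u,v)$. By
\eqref{S} and \eqref{DX}, the second sum in \eqref{lap} acts on $\cH$
as
$$
\frac1t\sum_{V=u,v}(A_VQ_V^*+Q_VA_V)
=\frac1t\sum_{V=u,v}\big(A_V^2\sigma+\sigma A_V^2+[A_V,A_{JV}]\big).
$$
The operators $A_V^2\sigma+\sigma A_V^2$ commute with $\sigma$, so
they are orthogonal to $u$. What remains is
$\frac{\eps t}2[\cR(u),\cR(v)]$, whose $u$-component is
$$
\eps t\,\langle\cC(u)\times\cC(v),u\rangle
=\eps t\,(c_{13}c_{23}-c_{12}c_{33}).
$$

Next let $V=u$ or $v$, and put $w=\sigma V$. Along the geodesic
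$\sigma_\theta=\sigma\cos\theta+V\sin\theta$ the product
$\sigma_\theta\dot\sigma_\theta=w$ is constant. So the covariant
derivative of endomorphisms of $\cH$ along it is
$\frac d{d\theta}-[A_V,\cdot\,]$ with $A_V$ constant, and
$[A_V,a]=t\,\cC(w)\times a$ for $a\in\Lambda_-$. Applying this
derivative twice to $\sigma_\theta$ gives
$$
D^2_{VV}J|_{\cH}=-\sigma+2t\,V\times\cC(w)
+t^2\,\cC(w)\times(\cC(w)\times\sigma).
$$
The $u$-component is $t^2c_{13}c_{23}$ for $V=u$, and
$-2tc_{12}+t^2c_{12}c_{22}$ for $V=v$. Altogether,
\begin{equation}\label{HH}
\langle\Delta J|_{\cH},u\rangle
=c_{12}(tc_{22}-\eps tc_{33}-2)+(1+\eps)\,t\,c_{13}c_{23}.
\end{equation}

This vanishes if $\cC$ is scalar. Conversely, suppose that it
vanishes for all triples. Fix a unit eigenvector $v$ of $\cC$, so
that $c_{13}=c_{23}=0$, and rotate $(\sigma,u)$ in $v^\perp$. If
$\cC$ were not scalar on $v^\perp$, then $c_{12}$ would be non-zero
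for all but finitely many positions. By \eqref{HH},
$c_{22}=\langle\cC(u),u\rangle$ would then be independent of $u$,
which is a contradiction. Thus $\cC$ is scalar on the orthogonal
complement of each eigenvector, and hence is scalar.

Finally, on a self-dual manifold \eqref{bianchi} and \eqref{sd} give
$$
\dv Q_u=t(\eps-1)\,u\grad\kappa .
$$
This is always zero for $k=1$. For $k=2$ it is zero exactly when
$\kappa$ is constant.
\end{proof}

\section{The structures $\cJ_1$ and $\cJ_2$ as harmonic maps}

We need two lemmas, whose proofs are given in Section~\ref{proofs}.

\begin{lemma}\label{main}
Let $\cJ_k$ be a harmonic section on $(\cZ,h_t)$. It is a harmonic
map if and only if \eqref{ricci} holds at every point and
\begin{equation}\label{eq}
(2\,Id+\eps\,\sigma r\sigma r)\,\beta\grad\beta
=\Big(\eps\beta-4\kappa+\frac4t\Big)\grad\kappa
\end{equation}
for all $\sigma\in\cZ$ lying over $U$.
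\end{lemma}

\begin{lemma}\label{warp}
Let $M$ be self-dual and satisfy \eqref{ricci}. Suppose that
$\grad\kappa$ and $\grad\beta$ are multiples of $e$ on $U$. Then near
each point of $U$ we have $g=dx^2+f(x)^2g_c$, where $e=\partial_x$
and
\begin{equation}\label{f}
\frac{f'}f=-\frac{\kappa'+\beta'}{4\beta}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
Under (i) the manifold is self-dual and satisfies \eqref{ricci}, with
$\kappa$ and $\beta$ constant. By Theorem~\ref{T1} and
Lemma~\ref{main}, both $\cJ_1$ and $\cJ_2$ are harmonic maps for
every $t$. So (i) implies the other conditions.

Assume (iv). Subtracting the equations \eqref{eq} for $t$ and $t'$
gives $d\kappa=0$ on $U$. In the interior of $M\setminus U$ the same
is true by \eqref{bianchi}. These two sets have dense union, so (iii)
holds.

Assume (ii) or (iii). Then $M$ is self-dual and $\kappa$ is constant,
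by Theorem~\ref{T1}. Since $\sigma r\sigma r$ is orthogonal,
$2\,Id+\eps\,\sigma r\sigma r$ is invertible, and \eqref{eq} gives
$d\beta=0$ on $U$. The differential of $\beta^2$ also vanishes at the
zeros of this non-negative function, so $\beta^2$ is constant. If
$\beta=0$, then $M$ is Einstein. Otherwise $U=M$, and
Lemma~\ref{warp} applies with $f'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
(i) Here $\eps=1$. The operator $\sigma r\sigma r$ equals $Id$ on the
plane spanned by $e$ and $\sigma e$, and $-Id$ on its orthogonal
complement. A warped product $dx^2+f^2g_c$ is self-dual and has
$\grad\beta=\beta'e$, $\grad\kappa=\kappa'e$, so for it \eqref{eq}
reduces to \eqref{ode}. Together with Theorem~\ref{T2}, this proves
sufficiency.

Conversely, let $\cJ_1$ be a harmonic map, and put $\xi=\kappa-1/t$.
On $U$, equation \eqref{eq} shows that $\sigma r\sigma r\grad\beta$
does not depend on $\sigma$. Since $\sigma e$ can be any unit vector
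in $e^\perp$, the vector $\grad\beta$ is a multiple of $e$. Thus
$$
3\beta\,d\beta=(\beta-4\xi)\,d\kappa .
$$
If $X(\kappa)\ne0$ at some point for a field $X\perp e$, then
$\beta=4\xi$ near that point, whence $4X(\kappa)=X(\beta)=0$, a
contradiction. So $\grad\kappa$ is also a multiple of $e$. By
Lemma~\ref{warp}, $U$ is locally a warped product satisfying
\eqref{ode}.

It remains to show that $U$ is empty or all of $M$. The function
$q=4\xi^2-\xi\beta+3\beta^2$ is positive on $U$, and \eqref{ode}
gives $3\beta q'=q\kappa'$. Combining this with \eqref{f}, we see
that $f^4\beta q^3$ is a non-zero constant in each warped product
chart. Suppose that a smooth path $\gamma:[0,1]\to M$ lies in $U$
except for its endpoint $\gamma(1)\notin U$. Locally $e$ is
determined up to sign and $f$ up to a constant factor, so both can be
continued along $\gamma|_{[0,1)}$. By \eqref{kb},
$$
\nabla_X(fe)=f'X,\qquad X(f')=(\beta-\kappa)\,g(fe,X).
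$$
Along $\gamma$ this is a linear system for $(fe,f')$ with bounded
coefficients, so $f$ is bounded. But $q$ is bounded and $\beta\to0$,
which contradicts the constancy of $f^4\beta q^3$. As $M$ is
connected, the claim follows.

(ii) Let $K(y)$ and $B(y)$ solve, near $y=1$, the initial value
problem
$$
y\dot K=\frac{3B^2}{K-B-1/t},\qquad y(\dot K+\dot B)=-4B,\qquad
K(1)=B(1)=\frac1{2t}.
$$
These equations imply
\begin{equation}\label{KB}
3B\dot B=\Big(B-4K+\frac4t\Big)\dot K,\qquad
\dot K(1)=-\frac3{4t},\qquad \dot B(1)=-\frac5{4t}.
\end{equation}
Put $\Phi(y)=y^2(K+B)$. Then $\dot\Phi=2y(K-B)$, and so
$$
\Phi(1)=\frac1t,\qquad\dot\Phi(1)=0,\qquad\ddot\Phi(1)=\frac1t>0 .
$$
Thus $\Phi$ has a non-degenerate minimum at $1$. For every $c$
slightly larger than $1/t$, Newton's equation
$f''=-\frac12\dot\Phi(f)$ therefore has a non-constant periodic
solution $f$ close to $1$, with $f'^2+\Phi(f)=c$.

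Let $g_c$ be the round metric of curvature $c$ on $S^3$. Then
$dx^2+f^2g_c$ is a metric on $S^1\times S^3$, and \eqref{kb} gives
$\kappa=K(f)$ and $\beta=B(f)$. By \eqref{KB}, equation \eqref{ode}
holds and $\kappa$ is not constant.
\end{proof}

\begin{remark}
We indicate where the argument of \cite{DM18} fails, using the
notation of its arXiv version. The constancy of $s$ is obtained there
from the identities $g(\delta\cB(X),a)=0$ and $dr(X,a)=0$ for
$a\in\Lambda_-$. On a self-dual manifold each of them is equivalent
to $ds=0$. The first is derived by replacing a frame
$(E_1,E_2,E_3,E_4)$ with $(E_3,E_4,E_1,E_2)$. This changes the signs
of both $s_1$ and $s_2$ and fixes $s_3$, so it yields no new
relation. The second comes from a formula relating $dr$ to
$\delta W_-$ in which the term containing $ds$ is missing. The same
change of frame, which replaces $\sigma$ with $-\sigma$, is also used
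to discard a term in the proof of Lemma 6 of that paper.
\end{remark}

\section{Proofs of Lemmas~\ref{main} and \ref{warp}}\label{proofs}

\begin{proof}[Proof of Lemma~\ref{main}]
By Theorem~\ref{T1}, $M$ is self-dual and $m=(\eps-1)\kappa$ is
constant. Let $(\sigma,u,v)$ be a triple. From \eqref{DV}--\eqref{sd}
and $Q_{Ju}=-\sigma Q_u$ we get
$$
T(V,W)=4(1-t\kappa)^2\langle V,W\rangle,\quad T(X,V)=0,\quad
T(X,Y)=g(LX,Y),
$$
where $L=\frac4tQ_u^*Q_u$. Since $\Lambda_+$ commutes with
$\Lambda_-$,
\begin{align*}
\frac1tL
&=\big(-mu+\sigma\cB(v)-\eps\cB(u)\big)
  \big(mu+\sigma\cB(v)+\eps\cB(u)\big)\\
&=\big(m^2+|\cB(u)|^2+|\cB(v)|^2\big)Id\\
&\qquad+2m\big(v\cB(v)-\eps u\cB(u)\big)-\eps\sigma[\cB(u),\cB(v)].
\end{align*}
The terms in the last line are traceless, so
$$
\Tr_{h_t}T=\frac8t(1-t\kappa)^2
+4t\big(m^2+|\cB(u)|^2+|\cB(v)|^2\big).
$$

The divergence of $T$ can be computed with $\widehat D$ in place of
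$D$. Indeed, let $F$ run over an orthonormal basis of horizontal and
vertical vectors. Then $S_FF=0$. By \eqref{S} and $T(\cH,\cV)=0$, the
sum $\sum_FT(F,S_FG)$ vanishes for horizontal $G$. For $G=V$ it
equals $-\sum_ig(LE_i,A_VE_i)$, which is zero because $L$ is
symmetric and $A_V$ is skew-symmetric. The vertical block of $T$ is
$h_t$ times a function on $M$. Consequently
$$
(\dv T)(V)=0,\qquad(\dv T)(X)=g(\dv L,X).
$$

The vertical part of \eqref{cons} now says that $\Tr_{h_t}T$ is
constant on each fibre. The sum
$|\cB(\sigma)|^2+|\cB(u)|^2+|\cB(v)|^2$ does not depend on the
triple, so by Lemma~\ref{triple} this is equivalent to \eqref{ricci}.

Assume \eqref{ricci}, and consider the horizontal part of
\eqref{cons}. In the interior of $M\setminus U$ we have $\cB=0$ and
$d\kappa=0$, so both sides vanish. By continuity it remains only to
consider $U$. There
$$
|\cB(u)|^2=|\cB(v)|^2=\beta^2,\qquad
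[\cB(u),\cB(v)]=2\beta^2r\sigma r=2\beta\,\cB(\sigma).
$$
By \eqref{bianchi}, the divergence of $v\cB(v)-\eps u\cB(u)$ is
$(\eps-1)\grad\kappa=0$, and
$$
\dv\big(\beta\sigma\cB(\sigma)\big)
=\beta\,\sigma r\sigma r\grad\beta-\beta\grad\kappa .
$$
Hence
$$
\dv L=2t\beta\big(2\grad\beta-\eps\,\sigma r\sigma r\grad\beta
+\eps\grad\kappa\big).
$$
On the other hand,
$$
\tfrac12\grad\Tr_{h_t}T=8(t\kappa-1)\grad\kappa+8t\beta\grad\beta .
$$
Equating the two expressions gives \eqref{eq}, and
Proposition~\ref{crit} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{warp}]
Put $\phi=-e(\kappa+\beta)/(4\beta)$ and $\Theta X=\nabla_Xe$, so
that $\Theta$ takes values in $e^\perp$. We have
$$
\cB(\sigma)=\beta\,r\sigma r=\beta(\sigma-2\,e\wedge\sigma e),
\qquad r\sigma re=-\sigma e .
$$
Therefore \eqref{bianchi} becomes
$\dv(e\wedge\sigma e)=2\phi\,\sigma e$, that is,
$$
(\Tr\Theta)\,\sigma e-\Theta\sigma e+\sigma\Theta e
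-\Tr(\sigma\Theta)\,e=2\phi\,\sigma e .
$$
For a triple $(\sigma,u,v)$, the components of this equation along
$e$, $\sigma e$ and $ue$ are
\begin{gather*}
g(\Theta ue,ve)=g(\Theta ve,ue),\qquad
g(\Theta\sigma e,\sigma e)=\Tr\Theta-2\phi,\\
g(\Theta\sigma e,ue)=-g(\Theta e,ve).
\end{gather*}
The triple is arbitrary. So the first identity shows that $\Theta$ is
symmetric on $e^\perp$, the second that it equals $\phi\,Id$ there,
and the third that $\Theta e=0$. Thus
$$
\nabla_Xe=\phi\,\big(X-g(X,e)e\big).
$$

In particular $e$ is locally the gradient of a function $x$. By
hypothesis $\kappa$ and $\beta$, and hence $\phi$, are functions of
$x$. Using the flow of $e$, write $g=dx^2+g_x$. Then
$\partial_xg_x=2\phi\,g_x$, so $g_x=f(x)^2\bar g$ with $f'/f=\phi$
and $\bar g$ independent of $x$. On $e^\perp$ the Ricci tensor of $g$
is $\mathrm{Ric}(\bar g)-(ff''+2f'^2)\bar g$, and by \eqref{ricci} it
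is a multiple of $\bar g$. So the three-dimensional metric $\bar g$
is Einstein, and therefore has constant curvature.
\end{proof}

\end{document}
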